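\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
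\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\Reg}{\mathtt{Regret}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Lq}[2]{\lVert #2\rVert_{L^{#1}}}

\title{Learning Decentralized Linear Quadratic Regulators\\ with Optimal Regret: $\log T$ or $\sqrt T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the regret of learning a decentralized linear quadratic regulator with partially nested information from one trajectory of an unknown system. The best known bound is $\tilde O(\sqrt T)$. We give an algorithm with regret $O(\sqrt T)$ that knows neither the horizon, nor parameter bounds, nor a stabilizing controller. If the optimal closed loop excites all unknown parameters, the same algorithm has expected regret $\beta_\star\log T+O(1)$ for an explicit $\beta_\star$. This never happens in centralized LQR with unknown $A$ and $B$, but delays make it typical. With positive definite costs, it holds for almost every system on any strongly connected network of two or more scalar subsystems with unit delays. On strongly connected networks we prove that $\beta_\star$ is the best possible constant, and that outside a null set all other systems force regret of order $\sqrt T$. Finally, a central agent is needed for learning exactly when some link has no return path.
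\end{abstract}

\section{Introduction}
Each controller in a networked system acts on the part of the state history that has reached it. If information travels at least as fast as the dynamics, the information pattern is partially nested \cite{HC}, and the Linear Quadratic Regulator (LQR) problem has the explicit solution of Lamperski and Lessard \cite{LL}. Ye, Chi, Liao and Gupta \cite{YCLG} asked how much is lost when the model must be learned during operation. They proved an expected regret of $\tilde O(\sqrt T)$ over $T$ steps, which agrees with the lower bound for centralized LQR \cite{SF}.

We show that the decentralized problem is often much easier than the centralized one. The centralized lower bound arises because the optimal input $u_t=Kx_t$ reveals only $A+BK$, so the learner must pay for exploration. An optimal decentralized controller responds to old disturbances, which all nodes know, differently from recent ones, which only some nodes know. Its input is therefore not a function of the current state. The discrepancy acts as an exploration signal, and the benchmark pays for it too.

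\subsection*{Related Work}
To our knowledge, \cite{YCLG} has the best regret bound for this problem. It requires a stable system or a known stabilizing controller, a known horizon, and known bounds on the parameters. A central agent performs the identification. Distinct strongly connected components of the network may share neither links nor cost terms. Earlier, \cite{YZG} analyzed the certainty-equivalent controller offline and bounded its suboptimality linearly in the model error. Asghari, Ouyang and Nayyar \cite{AON} considered dynamically decoupled agents and showed that lack of communication can force linear regret.

For centralized LQR, certainty equivalence has quadratic suboptimality \cite{MTR} and gives $\tilde O(\sqrt T)$ regret \cite{SF}. The logarithmic factors were removed, in probability, in \cite{WJ}. Polylogarithmic regret is possible with side information such as a known $B$ \cite{CCK,JP}, or under persistent excitation with partial observations \cite{LAHA}. Ziemann and Sandberg \cite{ZS} derive $\sqrt T$ lower bounds from a singular Fisher information. Liu recently classified the minimax rates of structured centralized LQR \cite{Liu1} and of LQG on compact families without a common stabilizer \cite{Liu2}. Those results concern a single controller and give orders of growth. A sharp logarithmic constant is classical for minimum-variance regulation \cite{Lai}, and constants of the form used here govern offline design \cite{WSJ}.

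Several of our tools are borrowed. The controller is essentially that of \cite{YZG}. Testing the Gram matrix before relying on it follows \cite{JP}. Monitoring the state norm follows \cite{LM}, and searching a dense list of controllers goes back to M{\aa}rtensson \cite{Mar}. Our lower bounds use van Trees' argument \cite{GL} in the manner of \cite{ZS}.

\subsection*{Contributions}
\begin{itemize}[leftmargin=*]
\item In Section~\ref{sec:alg} we give a deterministic algorithm with regret $O(\sqrt T)$ in every $L^q$ norm. It applies to every partially nested network and every system satisfying the standard stabilizability and detectability condition. On \emph{self-exciting} systems its expected regret is $\beta_\star\log T+O(1)$. The proof is in Section~\ref{sec:analysis}.
\item In Section~\ref{sec:opt} we prove matching lower bounds for strongly connected networks, including the constant $\beta_\star$. Each such network is of one of two types: either almost every system has regret of order $\log T$, or every ball of systems has minimax regret of order $\sqrt T$. Broad classes of networks are of the first type, including the example simulated in \cite{YCLG}.
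\item In Section~\ref{sec:ext} we determine when the central agent can be removed. It can be removed on all networks covered by \cite{YCLG}, with no block structure on the costs. On every other network some form of it is necessary.
\end{itemize}

\paragraph*{Notation and Terminology}
We write $\norm\cdot$ for the Euclidean or spectral norm, $\norm v_S^2=v^\top Sv$, and $\Lq qX=(\E\norm X^q)^{1/q}$. For sets of nodes $r,r'$, $A_{rr'}$ is the corresponding block submatrix of $A$, and $I_{r,r'}$ is that of the identity. The positive constants $C,c$ may change from line to line. They depend only on the network, the costs, the noise level, the compact set of systems under discussion, and the order $q$ of a moment. All signals vanish at negative times.

\section{Problem Formulation and Preliminary Results}
\subsection{Decentralized LQR with Sparsity and Delay Constraints}
Node $i\in\V=\{1,\dots,p\}$ has state $x_{t,i}\in\R^{n_i}$ and input $u_{t,i}\in\R^{m_i}$, where $n_i,m_i\ge1$. The stacked vectors $x_t\in\R^n$ and $u_t\in\R^m$ obey
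\begin{equation}\label{eq:sys}
x_{t+1}=Ax_t+Bu_t+w_t=\theta z_t+w_t,\qquad \theta=[A\ \ B],\quad z_t=\begin{bmatrix}x_t\\u_t\end{bmatrix},\quad x_0=0,
\end{equation}
where the $w_t$ are independent $\mathcal N(0,\sigma^2I)$ vectors and $\sigma>0$. The stage cost is $c(z)=z^\top Wz$ with $W=\operatorname{diag}(Q,R)$, $Q\succeq0$ and $R\succ0$.

{\bf Information Structure.} The nodes communicate over a directed graph $\G$ whose links have delay $0$ or $1$, with no cycle of total delay $0$. Let $D_{ij}$ be the least total delay of a path from $j$ to $i$, with $D_{ii}=0$ and $D_{ij}=\infty$ if there is no path. Let $d$ be the maximum of $1$ and all finite $D_{ij}$. At time $t$, node $i$ knows
\[
\I_{t,i}=\{x_{s,j}:j\in\V,\ 0\le s\le t-D_{ij}\}.
\]
A policy is \emph{admissible} if each $u_{t,i}$ is a measurable function of $\I_{t,i}$ and of a shared random seed independent of the noise. The seed only strengthens our lower bounds, since our algorithm does not use it.

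\begin{assumption}\label{ass:nested}
$A_{ij}=0$ and $B_{ij}=0$ whenever $D_{ij}>1$.
\end{assumption}
Let $\M$ be the linear space of matrices $[A\ B]$ with this pattern. We identify its elements with the vectors of their free entries, with the Euclidean norm.

{\bf Decentralized LQR and Its Solution.} Put $r_{k,j}=\{i:D_{ij}\le k\}$ and $\U=\{r_{k,j}:k\ge0,\ j\in\V\}$. For $r\in\U$ let $r^+=\{i:D_{il}\le1\text{ for some }l\in r\}$. Then $r\subseteq r^+$ and $r_{k,j}^+=r_{k+1,j}$. By Assumption~\ref{ass:nested}, the columns of $A$ and $B$ indexed by $r$ vanish outside the rows $r^+$.

\begin{assumption}\label{ass:stab}
If $r\in\U$ and $r^+=r$, then $(A_{rr},B_{rr})$ is stabilizable and $(A_{rr},Q_{rr}^{1/2})$ is detectable.
\end{assumption}
Let $\M_0\subseteq\M$ be the set of systems satisfying Assumption~\ref{ass:stab}. For $\theta\in\M_0$ and $r\in\U$, consider
\begin{equation}\label{eq:ric}
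\begin{gathered}
K_r=-(R_{rr}+B_{r^+r}^\top P_{r^+}B_{r^+r})^{-1}B_{r^+r}^\top P_{r^+}A_{r^+r},\qquad L_r=A_{r^+r}+B_{r^+r}K_r,\\
P_r=Q_{rr}+K_r^\top R_{rr}K_r+L_r^\top P_{r^+}L_r .
\end{gathered}
\end{equation}
For a stacked vector $\zeta=(\zeta_r)_{r\in\U}$, where $\zeta_r$ has the dimension of the states in $r$, define
\begin{gather*}
(\sA(\theta)\zeta)_{r'}=\sum_{r:\,r^+=r'}L_r\zeta_r,\qquad (\sE w)_r=\sum_{j:\,r_{0,j}=r}I_{r,\{j\}}w_j,\\
\sX\zeta=\sum_rI_{\V,r}\zeta_r,\qquad \sK(\theta)\zeta=\sum_rI_{\V,r}K_r\zeta_r,\qquad \sC(\theta)=\begin{bmatrix}\sX\\ \sK(\theta)\end{bmatrix}.
\end{gather*}
The sparsity of the columns of $A$ and $B$ gives
\begin{equation}\label{eq:alg-id}
\sX\sE=I,\qquad \sX\sA(\theta)=\theta\sC(\theta).
\end{equation}

\begin{lemma}[{\cite[Corollary~4]{LL}}]\label{lem:LL}
For $\theta\in\M_0$, the equations \eqref{eq:ric} have a unique solution with all $P_r\succeq0$, and $L_r$ is stable whenever $r^+=r$. The least long-run average cost $J_\star$ of an admissible policy is attained by the trajectory
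\[
\zeta^\star_{t+1}=\sA(\theta)\zeta^\star_t+\sE w_t,\qquad z^\star_t=\sC(\theta)\zeta_t^\star,\qquad\zeta_0^\star=0 .
\]
\end{lemma}
Ordering $\U$ by cardinality makes $\sA(\theta)$ block triangular, so $\sA(\theta)$ is stable. We write the optimal trajectory as
\[
x^\star_t=\sum_{k\ge1}N^{[k]}w_{t-k},\quad u^\star_t=\sum_{k\ge1}M^{[k]}w_{t-k},\qquad N^{[k]}=\sX\sA^{k-1}\sE,\quad M^{[k]}=\sK\sA^{k-1}\sE .
\]

\subsection{Problem Considered in this Paper and Our Result}
The learner knows $\G$, $Q$, $R$ and the dimensions. It does not know $\theta\in\M_0$, $\sigma$ or $T$. As in \cite{YCLG}, it is judged by
\[
\Reg_T=\sum_{t=0}^{T-1}\big(c(z_t)-J_\star\big).
\]
It is convenient to describe the algorithm with a \emph{supervisor}, which knows $x_0,\dots,x_{t-d}$ at time $t$ and occasionally broadcasts a model to the nodes. If $\G$ is strongly connected, these states lie in every $\I_{t,i}$. Each node then runs its own copy of the supervisor, nothing is broadcast, and the algorithm is admissible. On other graphs the supervisor is a central agent; Section~\ref{sec:ext} settles when one is needed.

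{\bf Main result (informal).} {\it One algorithm has regret $O(\sqrt T)$ on every system and $\beta_\star\log T+O(1)$ on every self-exciting system. On strongly connected networks neither bound can be improved.}

\subsection{Certainty-Equivalent Controller}
Given models $\vartheta_t\in\M_0$, the controller keeps an internal state with $\zeta_0=0$ and
\begin{equation}\label{eq:ce}
\zeta_{t+1}=\sA(\vartheta_t)\zeta_t+\sE\big(x_{t+1}-\vartheta_t\sC(\vartheta_t)\zeta_t\big).
\end{equation}
Its \emph{nominal input} is $u_t=\sK(\vartheta_t)\zeta_t$. The internal state is not reset when the model changes. The next two lemmas are proved in Appendix~\ref{app:ce}.

\begin{lemma}\label{lem:impl}
Whatever inputs are applied, $x_t=\sX\zeta_t$. The $i$th block of the nominal input is a function of $\I_{t,i}$ and $\vartheta_0,\dots,\vartheta_t$. At a step where the nominal input is applied,
\[
z_t=\sC(\vartheta_t)\zeta_t,\qquad \zeta_{t+1}=\sF(\vartheta_t)\zeta_t+\sE w_t,\qquad\text{where }\ \sF(\vartheta)=\sA(\vartheta)+\sE(\theta-\vartheta)\sC(\vartheta).
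\]
\end{lemma}
If $\sF(\vartheta)$ is stable, the average cost of using the fixed model $\vartheta$ on the system $\theta$ is
\begin{equation}\label{eq:lyap}
J(\vartheta)=\sigma^2\tr(\sE^\top\sP(\vartheta)\sE),\qquad\text{where }\ \sP(\vartheta)=\sF(\vartheta)^\top\sP(\vartheta)\sF(\vartheta)+\sC(\vartheta)^\top W\sC(\vartheta).
\end{equation}

\begin{lemma}\label{lem:quad}
The set $\M_0$ is open and connected, and $\sA,\sC$ are real analytic on it. For each compact $\K\subset\M_0$ there are $\rho>0$ and $\gamma_0<1$ such that the following hold for all $\theta\in\K$. The ball $\CB=\{\vartheta:\norm{\vartheta-\theta}\le\rho\}$ lies in $\M_0$. All $\sF(\vartheta)$ with $\vartheta\in\CB$ have norm at most $\gamma_0$ in one norm, which is equivalent to $\norm\cdot$ up to a factor $C$. Moreover, $\sP$ is $C$-Lipschitz on $\CB$, and
\begin{equation}\label{eq:quad}
\big|J(\vartheta)-J_\star-\norm{\vartheta-\theta}_{\CH}^2\big|\le C\norm{\vartheta-\theta}^3\qquad(\vartheta\in\CB).
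\end{equation}
Here $\CH=\CH(\theta)=\frac12\nabla^2J(\theta)\succeq0$, and $\CH$ is analytic in $\theta$.
\end{lemma}
Thus certainty equivalence has quadratic suboptimality in the decentralized problem too.

\begin{definition}
Let $Z(z)$ be the matrix of the linear map $\M\ni\Delta\mapsto\Delta z\in\R^n$, and let $\Gamma(\theta)=\lim_{t\to\infty}\E[Z(z^\star_t)^\top Z(z^\star_t)]$. The system $\theta$ is \emph{self-exciting} if $\Gamma(\theta)\succ0$. In that case we put
\[
\beta_\star(\theta)=\sigma^2\tr\big(\CH(\theta)\Gamma(\theta)^{-1}\big).
\]
The system is \emph{confusable} if some $\Delta\in\M$ satisfies $\Gamma(\theta)\Delta=0$ and $\norm\Delta_{\CH(\theta)}>0$.
\end{definition}
The matrix $\Gamma/\sigma^2$ is the Fisher information per step under optimal control. Confusability is the analogue of the conditions used in \cite{ZS,Liu1}. When $p=1$, no system is self-exciting, because $u^\star_t=K_\V x^\star_t$. One delay changes this.

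\begin{example}
Take two scalar nodes joined in both directions by links of delay $1$. Let $Q=R=I$, $A=a\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and $B=bI$, with $ab\ne0$. Then $P_\V$ is a multiple of $I$, $K_\V$ is a nonzero multiple of $A$, and $K_{\{1\}}=K_{\{2\}}=0$. Hence $x^\star_t=\zeta^\star_{t,\V}+w_{t-1}$ and $u^\star_t=K_\V\zeta^\star_{t,\V}$. For $t\ge2$, the vector $\zeta^\star_{t,\V}$ is independent of $w_{t-1}$ and has covariance at least $a^2\sigma^2I$. So the limiting covariance of $z^\star_t$ is nonsingular, and optimal control identifies all eight entries of $\theta$.
\end{example}

\section{Algorithm Design}\label{sec:alg}
The algorithm re-estimates the model at the \emph{update times} $t_k=k+\lceil\exp(k^{1/3})\rceil$, $k\ge1$. We call $[t_k,t_{k+1})$ epoch $k$. The schedule satisfies
\begin{equation}\label{eq:sched}
k\le\log^3t_k,\qquad t_{k+1}/t_k=1+O(k^{-2/3}),\qquad \textstyle\sum_kt_k^{-a}<\infty\ \text{ for all }a>0 .
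\end{equation}

\subsection{System Identification}
Put $G_0=0$. For $g=1,\dots,m$, let $u=G_gx$ set the $g$th scalar input equal to the first state coordinate of the node that owns this input, and set all other inputs to zero. These gains use only local information. If $v_x+G_g^\top v_u=0$ for all $g$, then $v_x=0$ and $v_u=0$. Therefore
\begin{equation}\label{eq:span}
\sum_{g=0}^m\begin{bmatrix}I\\G_g\end{bmatrix}\begin{bmatrix}I\\G_g\end{bmatrix}^\top\succ0 .
\end{equation}
A \emph{probe} replaces the nominal input at a time $t=j^2$ by $G_gx_t$, where $g=j\bmod(m+1)$.

For a set $\T$ of times, write $Z_s=Z(z_s)$ and define
\[
V(\T)=\sum_{s\in\T}Z_s^\top Z_s,\qquad \mathrm{LS}(\T)=V(\T)^\dagger\sum_{s\in\T}Z_s^\top x_{s+1}.
\]
Let $\T_k=\{s:0\le s<t_k-d\}$, let $\T_k^{\rm sq}$ be the set of positive squares in $\T_k$, and let $\lambda_k=\lambda_{\min}(V(\T_k))$. At time $t_k$ the supervisor computes
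\begin{equation}\label{eq:est}
\hat\theta_k=\begin{cases}\mathrm{LS}(\T_k)&\text{if }\lambda_k\ge t_k^{3/4},\\ \mathrm{LS}(\T_k^{\rm sq})&\text{otherwise.}\end{cases}
\end{equation}
Probing is on during epoch $k$ if and only if $\lambda_k<t_k^{7/8}$. The gap between the two thresholds ensures that enough probes have been made whenever the second estimate is used.

\subsection{Decentralized Online Control}
Early estimates may destabilize the system. We therefore divide time into \emph{segments} $\ell=1,2,\dots$ with a constant model in each. A new segment opens at each update time, and also when $\zeta$ grows too much, which we call an \emph{alarm}. After an alarm the supervisor tries a model from a fixed enumeration $\vartheta^{(0)},\vartheta^{(1)},\dots$ of the rational points of $\M$. Let $\operatorname{val}(\ell)$ be the exponent of the largest power of $2$ dividing $\ell$, and let $\operatorname{size}(\vartheta)=\norm\vartheta+\norm{\sA(\vartheta)}+\norm{\sC(\vartheta)}$. Note that $0\in\M_0$.

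\begin{algorithm}[ht]
\caption{Decentralized certainty equivalence with probing on demand}\label{alg}
\begin{algorithmic}[1]
\State $\zeta_0\gets0$, $\ell\gets1$, $b\gets0$, $\vartheta\gets0$, probing off
\For{$t=0,1,2,\dots$}
\If{$t=t_k$ for some $k$}
\State set probing on if $\lambda_k<t_k^{7/8}$ and off otherwise; \Call{Open}{$\hat\theta_k$}
\ElsIf{$t-d\ge b$ and $\norm{\zeta_{t-d}}>\ell\norm{\zeta_b}+\exp(\ell)$}
\State \Call{Open}{$\vartheta^{(\operatorname{val}(\ell+1))}$} \Comment{alarm}
\EndIf
\State $\vartheta_t\gets\vartheta$
\State the nodes apply the probe if probing is on and $t$ is a square, and the nominal input otherwise
\State the nodes update $\zeta$ by \eqref{eq:ce}
\EndFor
\Procedure{Open}{$\vartheta'$} \Comment{$\vartheta'$ is the \emph{proposal} of the new segment}
\State $\ell\gets\ell+1$, $b\gets t$
\State $\vartheta\gets\vartheta'$ if $\vartheta'\in\M_0$ and $\operatorname{size}(\vartheta')\le\ell$; otherwise $\vartheta\gets0$
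\State broadcast $\vartheta$ and the probing status
\EndProcedure
\end{algorithmic}
\end{algorithm}

Both $\zeta_s$ and $z_s$ are functions of $x_0,\dots,x_s$ and of the supervisor's own decisions, so lines 3--6 use only $x_0,\dots,x_{t-d}$. By Lemma~\ref{lem:impl}, node $i$ can compute its input from $\I_{t,i}$ and the broadcasts.

\subsection{Results for Algorithm~\ref{alg}}
\begin{theorem}\label{thm:upper}
Let $\K\subset\M_0$ be any compact set, unknown to the algorithm. For all $\theta\in\K$ and $T\ge2$, Algorithm~\ref{alg} satisfies the following.
\begin{enumerate}[label=(\alph*)]
\item $\Lq q{\Reg_T}\le C_q\sqrt T$ for every $q\ge1$.
\item If every system in $\K$ is self-exciting, then $\big|\E[\Reg_T]-\beta_\star(\theta)\log T\big|\le C$.
\item The expected number of broadcasts before time $T$ is at most $C\log^3T$.
\end{enumerate}
If $\G$ is strongly connected, the algorithm is admissible and needs no central agent.
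\end{theorem}

{\bf Comparison to \cite{YCLG}.} Part (a) removes the logarithmic factors, the stability assumption and the prior knowledge. By Markov's inequality it also gives $\Reg_T\le C_q\delta^{-1/q}\sqrt T$ with probability at least $1-\delta$, for every $q$; a high-probability bound was left open in \cite{YCLG}. Part (b) replaces $\sqrt T$ by $\log T$.

{\bf Constants.} Apart from $\beta_\star$, our constants are not explicit. The search through the list $\vartheta^{(j)}$ can make them very large, and it is meant as a proof that no stabilizing controller need be known. If $A$ is known to be stable, the list can be replaced by the single model $0$. Indeed $\sF(0)=\sE A\sX$ is then stable, which is all that the proof needs from the list.

\section{Regret Analysis: Proof of Theorem~\ref{thm:upper}}\label{sec:analysis}
Fix $\K$, and let $\CB$ be the ball of Lemma~\ref{lem:quad}. Let $\E_t$ denote expectation given $w_0,\dots,w_{t-1}$; these determine $\zeta_t$, $z_t$ and $\vartheta_t$. Put $\bar\vartheta_t=\vartheta_t$ if $\vartheta_t\in\CB$, and $\bar\vartheta_t=\theta$ otherwise. With $h_t(\zeta)=\zeta^\top\sP(\bar\vartheta_t)\zeta$, we have the identity
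\begin{align}
\Reg_T={}&\underbrace{\sum_{t<T}\big(J(\bar\vartheta_t)-J_\star\big)}_{R_1}
+\underbrace{\sum_{t<T}\big(c(z_t)+\E_th_t(\zeta_{t+1})-h_t(\zeta_t)-J(\bar\vartheta_t)\big)}_{R_2}\nonumber\\
&+\underbrace{\sum_{t<T}\big(h_t(\zeta_t)-h_t(\zeta_{t+1})\big)}_{R_3}
+\underbrace{\sum_{t<T}\big(h_t(\zeta_{t+1})-\E_th_t(\zeta_{t+1})\big)}_{R_4}.\label{eq:decomp}
\end{align}

{\bf Proof outline.} The term $R_1$ is the price of estimation error, $R_2$ is the price of probes and bad models, $R_3$ is the price of changing the model, and $R_4$ is a martingale. We first show that the state grows at most quasi-polynomially, however bad the estimates are. The probability of a bad estimate decays much faster than this. Hence the whole initial phase costs $O(1)$. It suffices to consider $q\ge2$.

\subsection{Properties under Good Probabilistic Events}
The results of this subsection are proved in Appendix~\ref{app:good}.

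\begin{lemma}\label{lem:mix}
There are $\kappa\ge1$ and $\gamma<1$ such that, if $\vartheta_s\in\CB$ for all $s\in[b,t)$, then
\[
\norm{\zeta_t}\le\kappa\gamma^{t-b}\norm{\zeta_b}+\kappa\sum_{s=b}^{t-1}\gamma^{t-1-s}\norm{w_s},
\]
whether or not probing is on.
\end{lemma}

\begin{lemma}\label{lem:growth}
There is a constant $\ell_0$ such that the following hold whenever $t\ge2$ and $\max_{s<t}\norm{w_s}\le t$.
\begin{enumerate}[label=(\alph*)]
\item A segment with index $\ell\ge\ell_0+\log t$ and proposal in $\CB$ uses its proposal, and is not ended by an alarm at any time up to $t$.
\item At most $C\log^3t$ segments open by time $t$, and $\norm{\zeta_s}+\norm{z_s}\le\exp(C\log^4t)$ for all $s\le t$.
\end{enumerate}
\end{lemma}

Let $\CE_k$ be the event that $\max_{s<t_{k+1}}\norm{w_s}\le t_{k+1}$, that the Gram matrix used in \eqref{eq:est} is at least $c_0\sqrt{t_k}\,I$, and that $\hat\theta_k\in\CB$.

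\begin{lemma}\label{lem:event}
For a suitable constant $c_0>0$, we have $\Prob(\CE_k^c)\le C\exp(-ct_k^{1/4})$ for all $k$.
\end{lemma}

\begin{proposition}\label{prop:burn}
There is a random update time $\tau$ with $\Prob(\tau>t)\le C\exp(-ct^{1/4})$ such that, in every epoch $k$ with $t_k\ge\tau$, there is no alarm and $\vartheta_t=\hat\theta_k\in\CB$. At most $C\log^3\tau$ segments open by time $\tau$. Moreover, for all $q$ and $t$,
\begin{equation}\label{eq:mom}
\Lq q{\zeta_t}+\Lq q{z_t}\le C,\qquad \Lq q{\bar\vartheta_t-\theta}\le C(1+t)^{-1/4}.
\end{equation}
\end{proposition}

\begin{lemma}\label{lem:gram}
$\Lq q{V(\T_k)-t_k\Gamma}\le Ct_k^{3/4}$ for all $q$ and $k$.
\end{lemma}
Theorem~\ref{thm:upper}(c) follows at once from Proposition~\ref{prop:burn} and \eqref{eq:sched}.

\subsection{Upper Bounds on $R_1,\dots,R_4$}
By \eqref{eq:quad} and \eqref{eq:mom}, $\Lq q{R_1}\le C\sum_{t<T}\Lq{2q}{\bar\vartheta_t-\theta}^2\le C\sqrt T$.

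By Lemma~\ref{lem:impl} and \eqref{eq:lyap}, the $t$th summand of $R_2$ vanishes if $\vartheta_t\in\CB$ and $t$ is not a probe. By \eqref{eq:mom}, all moments of this summand are bounded. H\"older's inequality then gives
\begin{equation}\label{eq:R2}
\Lq q{R_2}\le C\sum_{t<T}\Big(\Prob(\tau>t)^{1/2q}+\Prob(t\text{ is a probe})^{1/2q}\Big)\le C\sqrt T,
\end{equation}
since probes occur only at squares.

Because $\zeta_0=0$,
\[
R_3=\sum_{t=1}^{T-1}\zeta_t^\top\big(\sP(\bar\vartheta_t)-\sP(\bar\vartheta_{t-1})\big)\zeta_t-h_{T-1}(\zeta_T).
\]
After time $\tau$ the model changes only at update times. Hence, by \eqref{eq:mom} and \eqref{eq:sched},
\[
\Lq q{R_3}\le C+C\sum_t\Prob(\tau\ge t)^{1/2q}+C\sum_kt_k^{-1/4}\le C .
\]

Burkholder's inequality implies that a sum of $h$ martingale differences, each bounded in $L^q$, has $L^q$ norm at most $C\sqrt h$. Thus $\E R_4=0$ and $\Lq q{R_4}\le C\sqrt T$. This proves part (a).

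\subsection{Logarithmic Regret}
Suppose that $\Gamma\succ0$ on $\K$. Then $\Gamma\succeq cI$ by continuity. Write $V_k=V(\T_k)$ and $S_k=\sum_{s\in\T_k}Z_s^\top w_s$, and let $\CE_k'=\{\tau\le t_k,\ V_k\succeq t_k\Gamma/2\}$. Lemma~\ref{lem:gram} and Markov's inequality with large $q$ give $\Prob(\CE_k'^{\,c})\le C_at_k^{-a}$ for every $a$.

For large $k$, on $\CE_k'$ there is no probing in epoch $k$, and $\hat\theta_k-\theta=V_k^{-1}S_k$. So \eqref{eq:R2} improves to $\E|R_2|\le C$. Next, $\Lq q{S_k}\le C\sqrt{t_k}$, and on $\CE_k'$ we have $\norm{V_k^{-1}-(t_k\Gamma)^{-1}}\le Ct_k^{-2}\norm{V_k-t_k\Gamma}$. The complement of $\CE_k'$ contributes negligibly, since $\bar\vartheta_t$ is bounded. Hence, for all $t$ in epoch $k$,
\[
\Lq q{\bar\vartheta_t-\theta-(t_k\Gamma)^{-1}S_k}\le Ct_k^{-3/4}.
\]
Also $\E[S_kS_k^\top]=\sigma^2\E V_k=\sigma^2t_k\Gamma+O(t_k^{3/4})$. Substituting into \eqref{eq:quad} gives
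\[
\E J(\bar\vartheta_t)-J_\star=\beta_\star/t_k+O(t_k^{-5/4}).
\]
The error terms are summable over $t$. Replacing $1/t_k$ by $1/t$ changes the sum over epoch $k$ by at most $(t_{k+1}/t_k-1)^2=O(k^{-4/3})$, which is summable over $k$. So $\E R_1=\beta_\star\log T+O(1)$. Since $\E(R_2+R_3+R_4)=O(1)$, part (b) follows.\hfill$\blacksquare$

\section{Optimality of the Regret}\label{sec:opt}
In this section $\G$ is strongly connected and $Q\succ0$. For $\K\subseteq\M_0$, the minimax regret is
\[
\mathfrak R_T(\K)=\inf_{\text{admissible policies}}\ \sup_{\theta\in\K}\E[\Reg_T],
\]
where the policy may depend on $T$, $\K$ and $\sigma$. Centralized lower bounds do not apply directly, because $J_\star$ is in general larger than the centralized optimum.

\subsection{Lower Bounds}
\begin{theorem}\label{thm:lower}
Let $\K\subseteq\M_0$ be any neighborhood of $\theta_0$.
\begin{enumerate}[label=(\alph*)]
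\item If $\theta_0$ is self-exciting, then $\liminf_{T\to\infty}\mathfrak R_T(\K)/\log T\ge\beta_\star(\theta_0)$.
\item If $\theta_0$ is confusable, then $\liminf_{T\to\infty}\mathfrak R_T(\K)/\sqrt T>0$.
\end{enumerate}
\end{theorem}
The proof, in Appendix~\ref{app:lower}, has two ingredients. First, the regret of any admissible policy, linear or not, is essentially its squared distance from the optimal trajectory. Second, that distance measures the error in estimating a smooth function of $\theta$, even if all past states are revealed to the estimator.

\subsection{Which Networks Have Logarithmic Regret}
\begin{theorem}\label{thm:dich}
Fix $\G$, the dimensions, $Q$ and $R$.
\begin{enumerate}[label=(\alph*)]
\item Almost every $\theta\in\M_0$ has $\det N^{[d+2]}\ne0$, and every such $\theta$ is either self-exciting or confusable. The system $[\frac12I\ \ 0]$ is confusable.
\item Exactly one of the following holds.
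\begin{enumerate}[label=(\Roman*)]
\item The self-exciting systems form an open set of full measure in $\M_0$. Every closed ball $\K$ in this set has $\max_\K\beta_\star>0$ and
\[
\mathfrak R_T(\K)=\big(\max_\K\beta_\star+o(1)\big)\log T.
\]
\item No system is self-exciting, and every closed ball $\K\subset\M_0$ has $\mathfrak R_T(\K)=\Theta(\sqrt T)$.
\end{enumerate}
\item Suppose that $p\ge2$ and $\max_im_i\le\min_in_i$. Then case (I) holds if (i) every link has delay $1$, or if (ii) $R$ is block diagonal and the $p\times p$ matrix $[\mathbf 1\{D_{ij}\ge1\}]$ is nonsingular.
\end{enumerate}
\end{theorem}
Here balls have positive radius. The proof is in Appendix~\ref{app:dich}. By part (a), $\sqrt T$ is the correct worst-case rate on every strongly connected network. In case (I), however, the hard systems form a null set. Centralized LQR is in case (II).

The network simulated in \cite{YCLG} has three scalar nodes, $Q=R=I$, and one link of delay $0$, from node $2$ to node $1$. The matrix in (ii) has rows $(0,0,1)$, $(1,0,1)$, $(1,1,0)$, and its determinant is $1$. So almost every system on that network can be learned with logarithmic regret.

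\section{Extensions}\label{sec:ext}
We now ask when a central agent can be avoided on a graph that is not strongly connected. Call $\G$ \emph{reciprocal} if $D_{ij}<\infty$ implies $D_{ji}<\infty$, that is, if no link joins distinct strongly connected components. These are the graphs allowed in \cite{YCLG}.

\begin{theorem}\label{thm:agent}
\begin{enumerate}[label=(\alph*)]
\item If $\G$ is reciprocal, running Algorithm~\ref{alg} separately on each component is admissible. For all $Q\succeq0$ and $R\succ0$, it satisfies $\E[\Reg_T]\le C\sqrt T$ and the conclusion of Theorem~\ref{thm:upper}(b).
\item If $\G$ is not reciprocal and $Q\succ0$, there are two stable systems in $\M_0$ such that every admissible policy has $\E[\Reg_T]\ge cT-C$ on at least one of them.
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:agent}. The obstruction in (b) is of the kind found for two decoupled agents in \cite{AON}. By Theorem~\ref{thm:upper}, a supervisor that makes $O(\log^3T)$ broadcasts removes it.

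\section{Conclusion}
Communication delays can make a linear quadratic regulator easier to learn. A single certainty-equivalent algorithm attains the optimal order $\sqrt T$ in the worst case, and the optimal asymptotics $\beta_\star\log T$ on self-exciting systems. Some questions remain open. For strongly connected networks with $Q\succ0$, we do not determine the local rate at systems that are neither self-exciting nor confusable; these lie in the null set $\{\det N^{[d+2]}=0\}$. We also do not determine the best constant in the $\sqrt T$ regime, or treat information patterns that are not partially nested.

\section*{Appendix}
\appendix
Appendices~\ref{app:ce} and~\ref{app:good} complete the proof of Theorem~\ref{thm:upper}. Appendices~\ref{app:lower}, \ref{app:dich} and~\ref{app:agent} prove Theorems~\ref{thm:lower}, \ref{thm:dich} and~\ref{thm:agent}.

\section{Proofs Pertaining to the Certainty-Equivalent Controller}\label{app:ce}
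\subsection{Proof of Lemma~\ref{lem:impl}}
Multiplying \eqref{eq:ce} by $\sX$ and using \eqref{eq:alg-id} gives $\sX\zeta_{t+1}=x_{t+1}$. The closed-loop formula follows by substituting \eqref{eq:sys} into \eqref{eq:ce}.

We show by induction on $t$ that node $i$ knows $\zeta_{t,r}$ at time $t$ whenever $i\in r$. This implies the claim about the nominal input. Let $i\in r'$. Every $r$ with $r^+=r'$ contains a node $l$ with $D_{il}\le1$, and then $\I_{t,l}\subseteq\I_{t+1,i}$. So node $i$ knows $(\sA(\vartheta_t)\zeta_t)_{r'}$ at time $t+1$.

The other term of $\zeta_{t+1,r'}$ is present only if $r'=r_{0,j}$ for some $j$. By \eqref{eq:alg-id} it is determined by $x_{t+1,j}-(\sX\sA(\vartheta_t)\zeta_t)_j$. This involves only blocks of $\sA(\vartheta_t)\zeta_t$ whose index contains $j$, so node $j$ knows it at time $t+1$. Since $D_{ij}=0$, we have $\I_{t+1,j}\subseteq\I_{t+1,i}$, so node $i$ knows it as well.\hfill$\blacksquare$

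\subsection{Proof of Lemma~\ref{lem:quad}}
Stabilizability and detectability are open conditions. They are preserved when $A$ is replaced by $aA$ with $0\le a\le1$. So each point of $\M_0$ is joined within $\M_0$ to the subspace $\{A=0\}$, and $\M_0$ is connected.

If $r^+=r$, the derivative of the Riccati equation with respect to $P_r$ is the map $X\mapsto X-L_r^\top XL_r$. It is invertible because $L_r$ is stable. The analytic implicit function theorem gives a local analytic solution. This solution remains stabilizing, hence positive semidefinite, and so equals $P_r$. Analyticity for the other $r$ follows from \eqref{eq:ric}.

The matrix $\sF(\theta)=\sA(\theta)$ is a strict contraction in the norm $\norm\cdot_Y$, where $Y=\sum_{k\ge0}(\sA(\theta)^k)^\top\sA(\theta)^k$. Continuity and compactness give $\rho$ and $\gamma_0$. By \eqref{eq:lyap}, $\sP$ and $J$ are jointly analytic in $(\theta,\vartheta)$ wherever $\sF$ is stable. The controller with a fixed model is admissible by Lemma~\ref{lem:impl}, and it is the optimal controller when $\vartheta=\theta$. Hence $J(\vartheta)\ge J_\star=J(\theta)$. It follows that $\nabla J(\theta)=0$ and $\CH\succeq0$, and Taylor's theorem gives \eqref{eq:quad}.\hfill$\blacksquare$

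\section{Proofs Omitted in Section~\ref{sec:analysis}}\label{app:good}
\subsection{Proof of Lemma~\ref{lem:mix}}
Each step has the form $\zeta_{s+1}=\sF_s\zeta_s+\sE w_s$. In the norm of Lemma~\ref{lem:quad}, $\sF_s$ has norm at most $\gamma_0$ at a nominal step. At a probe it has norm at most some constant $C_1\ge1$, because $z_s=[I;G_g]\sX\zeta_s$. Any $h$ consecutive times contain at most $\sqrt h+1$ squares. So a product of $h$ consecutive matrices $\sF_s$ has spectral norm at most $C\gamma_0^{h}(C_1/\gamma_0)^{\sqrt h+1}\le\kappa\gamma^h$, where $\gamma=(1+\gamma_0)/2$. Unrolling the recursion, with $\norm\sE=1$, gives the claim.\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:growth}}
(a) Choose $\ell_0$ larger than $\kappa$, than $\log(\kappa/(1-\gamma))$, and than the sizes of all models in $\CB$. Then the proposal is accepted. If the segment starts at $b$, Lemma~\ref{lem:mix} gives
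\[
\norm{\zeta_s}\le\kappa\norm{\zeta_b}+\kappa t/(1-\gamma)\le\ell\norm{\zeta_b}+\exp(\ell)
\]
for all $s\le t$ in the segment. So no alarm is raised.

(b) Let $j$ be the least index with $\vartheta^{(j)}\in\CB$. By compactness, $j\le C$ for all $\theta\in\K$. Among any $2^{j+1}$ consecutive integers, one has $\operatorname{val}(\ell)=j$. By (a), each epoch therefore contains at most $2^{j+1}+1$ segments that have index at least $\ell_0+\log t$ and open by time $t$. At most $\log^3t$ update times are at most $t$. Hence the number $L$ of segments opened by time $t$ is at most $C\log^3t$.

Up to time $t$, all models have size at most $CL$. Thus $\norm{z_s}\le CL\norm{\zeta_s}$ for $s\le t$, and $\norm{\zeta_{s+1}}\le CL^2\norm{\zeta_s}+t$ for $s<t$. Put $a_s=\norm{\zeta_s}+t+\exp(L)$, so that $a_{s+1}\le CL^2a_s$. Consider a segment that starts at $b$, and a time $s\le t$ that lies in it or is the start of the next one. If $s\le b+d$, then $a_s\le(CL^2)^da_b$. Otherwise no alarm was raised at time $s-1$, so $a_{s-1-d}\le(L+1)a_b$. In both cases $a_s\le(CL)^{2d+3}a_b$. Multiplying over the segments gives
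\[
a_s\le(CL)^{(2d+3)L}\big(t+\exp(L)\big)\le\exp(C\log^4t)\qquad(s\le t).\tag*{$\blacksquare$}
\]

\subsection{Proof of Lemma~\ref{lem:event}}
We use the self-normalized bound \cite[Theorem~1]{APS}. It states that if the vectors $X_s$ are predictable, the scalars $\eta_s$ are conditionally $\mathcal N(0,\sigma^2)$, and $V=\sum X_sX_s^\top$, then with probability at least $1-\delta$,
\begin{equation}\label{eq:sn}
\Big\|(I+V)^{-1/2}\sum X_s\eta_s\Big\|^2\le\sigma^2\big(\log\det(I+V)+2\log(1/\delta)\big).
\end{equation}
It suffices to treat large $k$. Write $t=t_k$, so that $t_{k+1}\le2t$. The noise bound in $\CE_k$ fails with probability at most $Ce^{-t}$. When it holds, Lemma~\ref{lem:growth}(b) shows that every Gram matrix below has $\log\det(I+V)\le C\log^4t$. We apply \eqref{eq:sn} a bounded number of times with $\delta=\exp(-t^{1/4})$. Its right side is then at most $Ct^{1/4}$.

\emph{Excitation of the state.} For $g\in\{0,\dots,m\}$, let $\T_{k,g}$ be the set of squares $j^2\in[t/2,t-d)$ with $j\equiv g\pmod{m+1}$. It has at least $c\sqrt t$ elements. Write $x_s=\mu_s+w_{s-1}$, where $\mu_s=\theta z_{s-1}$ is determined before $w_{s-1}$. With sums over $\T_{k,g}$, put $U=\sum\mu_s\mu_s^\top$ and $\omega=\norm{(I+U)^{-1/2}\sum\mu_sw_{s-1}^\top}$. Applying \eqref{eq:sn} to each coordinate of the noise gives $\omega^2\le Ct^{1/4}$. For every unit vector $y$,
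\[
\sum(y^\top x_s)^2\ge y^\top Uy-2\omega\sqrt{1+y^\top Uy}+\sum(y^\top w_{s-1})^2\ge\sum(y^\top w_{s-1})^2-1-\omega^2 .
\]
By the standard concentration of Gaussian sample covariances, $\sum w_{s-1}w_{s-1}^\top\succeq\frac12\sigma^2|\T_{k,g}|I$ except with probability $Ce^{-c\sqrt t}$. Hence $\sum_{s\in\T_{k,g}}x_sx_s^\top\succeq c\sqrt t\,I$ for all $g$.

\emph{The Gram matrix.} If $\lambda_k\ge t^{3/4}$, the required bound is immediate. Otherwise, consider an epoch $k'$ that meets $[t/2,t)$. Then $t_{k'}\ge t/4$, and
\[
\lambda_{k'}\le\lambda_k<t^{3/4}\le(t/4)^{7/8}\le t_{k'}^{7/8}.
\]
So probing was on throughout $[t/2,t)$, and $z_s=[I;G_g]x_s$ for $s\in\T_{k,g}$. By \eqref{eq:span}, $\sum_{s\in\T_k^{\rm sq}}z_sz_s^\top\succeq c_0\sqrt t\,I$. Since $\norm\Delta_{V(\T)}^2=\sum_{s\in\T}\norm{\Delta z_s}^2$, this gives $V(\T_k^{\rm sq})\succeq c_0\sqrt t\,I$.

\emph{The estimate.} Apply \eqref{eq:sn} to each of the deterministic sets $\T_k$ and $\T_k^{\rm sq}$. Here the $X_s$ are the rows of $Z_s$, and the coordinates of $w_s$ are revealed one at a time. For the set $\T$ used in \eqref{eq:est}, we have $\hat\theta_k-\theta=V(\T)^{-1}\sum_{s\in\T}Z_s^\top w_s$. Its squared norm is at most $Ct^{1/4}/\sqrt t$, which is at most $\rho^2$ for large $k$.\hfill$\blacksquare$

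\subsection{Proof of Proposition~\ref{prop:burn}}
Choose $k_0$ such that $k\ge\ell_0+\log t_{k+1}$ for all $k\ge k_0$. Let $k_\star$ be the least $k\ge k_0$ such that $\CE_{k'}$ holds for all $k'\ge k$, and put $\tau=t_{k_\star}$. The tail bound follows from Lemma~\ref{lem:event} and a union bound. For $k\ge k_\star$, the first segment of epoch $k$ has index larger than $k$ and proposal $\hat\theta_k\in\CB$. By Lemma~\ref{lem:growth}(a), applied at time $t_{k+1}$, it uses $\hat\theta_k$ and fills the epoch.

Apply Lemma~\ref{lem:growth}(b) at time $t_{k_\star+1}\le C\tau$. It bounds the number of segments as claimed, and gives $\norm{\zeta_s}+\norm{z_s}\le\exp(C\log^4\tau)$ for $s\le\tau$. After $\tau$, Lemma~\ref{lem:mix} applies and $\norm{z_t}\le C\norm{\zeta_t}$. So for every $t$,
\[
\norm{\zeta_t}+\norm{z_t}\le C\exp(C\log^4\tau)+C\sum_{s<t}\gamma^{t-1-s}\norm{w_s}.
\]
By the tail bound on $\tau$, the right side has bounded moments of every order. This is the first part of \eqref{eq:mom}.

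Let $S_k$ and $S_k^{\rm sq}$ be the sums of $Z_s^\top w_s$ over $\T_k$ and $\T_k^{\rm sq}$. Burkholder's inequality gives $\Lq q{S_k}\le Ct_k^{1/2}$ and $\Lq q{S_k^{\rm sq}}\le Ct_k^{1/4}$. For $t$ in epoch $k$, the two cases of \eqref{eq:est} and the definition of $\CE_k$ give
\[
\norm{\bar\vartheta_t-\theta}\le\rho\,\mathbf 1\{\tau>t_k\}+t_k^{-3/4}\norm{S_k}+c_0^{-1}t_k^{-1/2}\norm{S_k^{\rm sq}} .
\]
This proves the second part of \eqref{eq:mom}.\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:gram}}
Put $f_s=\zeta_{s+1}-\sA(\theta)\zeta_s-\sE w_s$ and $f'_s=z_s-\sC(\theta)\zeta_s$. Both have bounded moments by \eqref{eq:mom}. If $s\ge\tau$ and $s$ is not a square, Lemma~\ref{lem:impl} shows that their norms are at most $C\norm{\bar\vartheta_s-\theta}\norm{\zeta_s}$. Hence
\[
\Lq q{f_s}+\Lq q{f'_s}\le C(1+s)^{-1/4}+C\,\mathbf 1\{s\text{ is a square}\}.
\]
Since $\zeta_t-\zeta^\star_t=\sum_{s<t}\sA(\theta)^{t-1-s}f_s$ and $\sA(\theta)$ is stable, we get $\sum_{s<t}\Lq q{z_s-z_s^\star}\le Ct^{3/4}$. By H\"older's inequality, $V(\T_k)$ is within $Ct_k^{3/4}$ in $L^q$ of $\sum_{s\in\T_k}Z(z_s^\star)^\top Z(z^\star_s)$.

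The last sum has mean $t_k\Gamma+O(1)$. Its entries have variance $O(t_k)$, because the covariances of $z^\star$ decay geometrically. They are quadratic polynomials in Gaussian variables, so their centered $L^q$ norms are also $O(\sqrt{t_k})$.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
\subsection{Regret and the Distance to the Optimal Trajectory}
For an admissible policy, let $\delta_t=(\delta^x_t,\delta^u_t)=z_t-z_t^\star$, where both trajectories are driven by the same noise. Put $\D_T=\sum_{t<T}\E c(\delta_t)$. The following lemma holds on every graph.

\begin{lemma}\label{lem:dist}
If $Q\succ0$ and $\D_T<\infty$, then $|\E[\Reg_T]-\D_T|\le C\sqrt{\D_T}+C$. If $\D_T=\infty$, then $\E[\Reg_T]=\infty$.
\end{lemma}
\begin{proof}
The second claim follows from $c(z_t)\ge c(\delta_t)/2-c(z^\star_t)$. For the first, expand $c(z_t)=c(z^\star_t)+2z_t^{\star\top}W\delta_t+c(\delta_t)$. The covariance of $z^\star_t$ converges geometrically, so $\sum_{t<T}(\E c(z^\star_t)-J_\star)=O(1)$. It remains to bound the cross terms.

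By induction on $t$, using Assumption~\ref{ass:nested} and the triangle inequality for $D$, both $x_{t,i}$ and $u_{t,i}$ are functions of the seed and of $\{w_{s,j}:s\le t-1-D_{ij}\}$. The same holds for the optimal policy. On the other hand, $\zeta^\star_{t,r}$ is a linear function of those $w_{t-1-k,j}$ with $r_{k,j}=r$. If $i\notin r$, these noises have $D_{ij}>k$. So $\zeta^\star_{t,r}$ has mean zero and is independent of $(\delta^x_{t,i},\delta^u_{t,i})$ for $i\notin r$. Therefore
\[
\E[z_t^{\star\top}W\delta_t]=\sum_r\E\big[\zeta_{t,r}^{\star\top}\big(Q_{rr}\delta^x_{t,r}+K_r^\top R_{rr}\delta^u_{t,r}\big)\big].
\]
Put $\phi_t=\sum_r\E[\zeta_{t,r}^{\star\top}P_r\delta^x_{t,r}]$. The vector $\delta^x_{t+1}=A\delta^x_t+B\delta^u_t$ is independent of $w_t$. So the same independence argument gives
\[
\phi_{t+1}=\sum_r\E\big[\zeta_{t,r}^{\star\top}L_r^\top P_{r^+}\big(A_{r^+r}\delta^x_{t,r}+B_{r^+r}\delta^u_{t,r}\big)\big].
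\]
By \eqref{eq:ric}, $K_r^\top R_{rr}=-L_r^\top P_{r^+}B_{r^+r}$ and $Q_{rr}=P_r-L_r^\top P_{r^+}A_{r^+r}$. Hence $\E[z_t^{\star\top}W\delta_t]=\phi_t-\phi_{t+1}$. The sum telescopes to $-\phi_T$, and $|\phi_T|\le C\Lq2{\delta_{T-1}}\le C\sqrt{\D_T}$.
\end{proof}

Now let $\G$ be strongly connected. Write $P=P_\V$, $K=K_\V$ and $\Psi=R+B^\top PB$ for the centralized Riccati quantities. For $k>d$ we have $r_{k-1,j}=\V$ for all $j$, so
\begin{equation}\label{eq:old}
M^{[k]}=KN^{[k]},\qquad N^{[k+1]}=(A+BK)N^{[k]}\qquad(k>d).
\end{equation}
Let $y_t=(x_t,z_{t-1},\dots,z_{t-d})$. Define the matrix $\Lambda(\theta)$, which is analytic in $\theta$, by
\begin{equation}\label{eq:Lambda}
\Lambda(\theta)y_t=Kx_t+\sum_{k=1}^d\big(M^{[k]}-KN^{[k]}\big)\big(x_{t-k+1}-\theta z_{t-k}\big).
\end{equation}
Let $H(\theta,y)$ be the Jacobian of $\theta\mapsto\Lambda(\theta)y$. It is linear in $y$. Let $y^\star_\infty$ have the limiting law of $y_t$ under optimal control.

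\begin{lemma}\label{lem:oracle}
Put $\xi_t=u_t-\Lambda(\theta)y_t$. For every policy and every $T'$,
\begin{equation}\label{eq:square}
\sum_{t<T'}\norm{\xi_t}_\Psi^2=\sum_{t<T'}c(\delta_t)+\norm{\delta^x_{T'}}_P^2 .
\end{equation}
Moreover, $\CH(\theta)=\E\big[H(\theta,y^\star_\infty)^\top\Psi H(\theta,y^\star_\infty)\big]$.
\end{lemma}
\begin{proof}
The last factor in \eqref{eq:Lambda} equals $w_{t-k}$. By \eqref{eq:old}, the sum in \eqref{eq:Lambda} equals $u^\star_t-Kx^\star_t$. So $\xi_t=\delta^u_t-K\delta^x_t$. The Riccati equation gives $\norm{\xi_t}^2_\Psi=c(\delta_t)+\norm{\delta^x_{t+1}}_P^2-\norm{\delta^x_t}_P^2$, and summing proves \eqref{eq:square}.

Consider the controller with a fixed model $\vartheta\in\CB$. By \eqref{eq:ce}, its internal state is the optimal one for $\vartheta$, driven by the residuals $x_{t+1}-\vartheta z_t$. Applying \eqref{eq:old} to $\vartheta$ shows that $u_t=\Lambda(\vartheta)y_t$. Divide Lemma~\ref{lem:dist} and \eqref{eq:square} by the horizon and let it grow. This gives
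\[
J(\vartheta)-J_\star=\lim_{t\to\infty}\E\norm{(\Lambda(\vartheta)-\Lambda(\theta))y_t}_\Psi^2 .
\]
The limiting covariance of $y_t$ is continuous in $\vartheta$. Comparing second-order terms with \eqref{eq:quad} gives the formula for $\CH$.
\end{proof}

\subsection{A Bayesian Lower Bound}
In case (a) let $\mathcal S=\M$ and $\epsilon=1/\log T$. In case (b) let $\mathcal S$ be the line spanned by a direction $\Delta$ that witnesses confusability, and let $\epsilon=T^{-1/4}$. Below, $Z$, $H$, $\Gamma$, $\CH$ and all gradients are restricted to $\mathcal S$. The matrices $\Gamma$, $\CH$ and $\Psi_0$ are evaluated at $\theta_0$.

Fix a policy. Draw $\theta=\theta_0+\epsilon\eta$ independently of the noise and the seed, where $\eta\in\mathcal S$ has density proportional to $(1-\norm\eta^2)_+^4$. The density $\pi$ of $\theta$ is continuously differentiable, is supported in $\K$ for large $T$, and has Fisher information at most $C\epsilon^{-2}$. From now on, expectations include $\theta$, and $\bar\D$ is the average of $\D_T$ over $\theta$. By Lemma~\ref{lem:dist} and Jensen's inequality, the worst-case regret is infinite or at least $\bar\D-C\sqrt{\bar\D}-C$. So it suffices to bound $\bar\D$ from below. We may assume that $\bar\D\le(\beta_\star(\theta_0)+1)\log T$ in case (a), and that $\bar\D\le\sqrt T$ in case (b).

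Some $T'\in[T/2,T)$ has $\E c(\delta_{T'})\le C\bar\D/T$. Using this $T'$ in \eqref{eq:square}, and $\Psi(\theta)\succeq(1-C\epsilon)\Psi_0$, we obtain
\begin{equation}\label{eq:sumxi}
\sum_{t<T/2}\E\norm{\xi_t}_{\Psi_0}^2\le(1+o(1))\bar\D .
\end{equation}

\emph{Step 1: integration by parts.} Given the seed, the joint density of $(\theta,x_1,\dots,x_t)$ is proportional to $\pi(\theta)\exp\big(-\sum_{s<t}\norm{x_{s+1}-\theta z_s}^2/2\sigma^2\big)$. Here the $z_s$ are functions of the states and the seed alone. The gradient of the log density in $\theta$ is
\[
S_t=\nabla\log\pi(\theta)+\sigma^{-2}\sum_{s<t}Z_s^\top w_s .
\]
The variables $u_t$ and $y_t$ are also functions of the states and the seed alone. So for any bounded matrix function $\Phi$, integration by parts in $\theta$ gives $\E[\xi_t^\top\Phi(y_t)S_t]=\E\tr(H(\theta,y_t)^\top\Phi(y_t))$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:vt}
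\E\norm{\xi_t}^2_{\Psi_0}\cdot\E\norm{\Phi(y_t)S_t}^2_{\Psi_0^{-1}}\ge\Big(\E\tr\big(H(\theta,y_t)^\top\Phi(y_t)\big)\Big)^2 .
\end{equation}
Fix $b>0$ and put $\chi(y)=\min\{1,b/\norm y\}$. We take
\[
\Phi(y)=\chi(y)\Psi_0H(\theta_0,y)\Upsilon,
\]
with $\Upsilon=\Gamma^{-1}$ in case (a) and $\Upsilon=1$ in case (b). This function is bounded and Lipschitz, since $\chi(y)y$ is the projection of $y$ onto a ball. Constants may now depend on $b$.

\emph{Step 2: comparison with a fixed trajectory.} Let $z^\circ_t$ and $y^\circ_t$ belong to the optimal trajectory for $\theta_0$, driven by the same noise. Then $\Lq2{z^\star_t-z^\circ_t}\le C\epsilon$. Put $S^\circ_t=\sigma^{-2}\sum_{s<t}Z(z^\circ_s)^\top w_s$. Orthogonality of martingale differences gives
\begin{equation}\label{eq:score}
\E\norm{S_t-S^\circ_t}^2\le C(\epsilon^{-2}+t\epsilon^2+\bar\D).
\end{equation}
Call $t\in[\log^3T,T/2)$ \emph{typical} if $\E\norm{y_t-y^\star_t}^2\le1/\log T$. Since $\sum_{t<T}\E\norm{y_t-y_t^\star}^2\le C\bar\D$, at most $C\bar\D\log T$ times in this range are not typical. In what follows, $o(1)$ refers to $T\to\infty$ and is uniform over policies and typical times. For typical $t$ we have $\Lq2{y_t-y_t^\circ}=o(1)$. Hence
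\begin{equation}\label{eq:num}
\E\tr\big(H(\theta,y_t)^\top\Phi(y_t)\big)=\tr(\CH_b\Upsilon)+o(1),\qquad \CH_b=\E\big[\chi(y^\circ_\infty)H(\theta_0,y^\circ_\infty)^\top\Psi_0H(\theta_0,y^\circ_\infty)\big].
\end{equation}
By Lemma~\ref{lem:oracle}, $\CH_b\to\CH$ as $b\to\infty$.

\emph{Step 3: case (b).} Here $\CH_b>0$. The condition $\Gamma\Delta=0$ means that $\Delta[N^{[k]};M^{[k]}]=0$ at $\theta_0$ for all $k$. So $\Delta z^\circ_s=0$ and $S_t^\circ=0$. By \eqref{eq:score}, $\E S_t^2\le C\sqrt T$. Then \eqref{eq:vt} and \eqref{eq:num} give $\E\norm{\xi_t}^2_{\Psi_0}\ge c/\sqrt T$ for typical $t$. For large $T$ there are at least $T/4$ typical times, so \eqref{eq:sumxi} gives $\bar\D\ge c\sqrt T$.

\emph{Step 4: case (a).} For typical $t$, \eqref{eq:score} gives $\Lq2{S_t-S^\circ_t}=o(\sqrt t)$. Also $\Lq4{S^\circ_t}\le C\sqrt t$. Because $\Phi$ is bounded and Lipschitz, $\Lq4{\Phi(y_t)-\Phi(y^\circ_t)}=o(1)$. Let $h=\lceil\sqrt t\rceil$, and let $\tilde y_t$ be the part of $y^\circ_t$ driven by the noises $w_s$ with $s\ge t-h$. Then $\Lq4{y_t^\circ-\tilde y_t}=o(1)$ and $\Lq2{S^\circ_t-S^\circ_{t-h}}\le C\sqrt h$. Altogether,
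\[
\Lq2{\Phi(y_t)S_t-\Phi(\tilde y_t)S^\circ_{t-h}}=o(\sqrt t).
\]
The variables $\tilde y_t$ and $S^\circ_{t-h}$ are independent, and $t^{-1}\E[S^\circ_{t-h}S_{t-h}^{\circ\top}]\to\Gamma/\sigma^2$. Using $\chi^2\le\chi$, we get
\[
t^{-1}\E\norm{\Phi(y_t)S_t}_{\Psi_0^{-1}}^2=\sigma^{-2}\E\tr\big(\Phi(y^\circ_\infty)^\top\Psi_0^{-1}\Phi(y^\circ_\infty)\Gamma\big)+o(1)\le\sigma^{-2}\tr(\CH_b\Gamma^{-1})+o(1).
\]
With \eqref{eq:vt} and \eqref{eq:num}, this gives $\E\norm{\xi_t}^2_{\Psi_0}\ge\big(\sigma^2\tr(\CH_b\Gamma^{-1})-o(1)\big)/t$. At most $C\log^2T$ times in $[\log^3T,T/2)$ are not typical, so the sum of $1/t$ over typical times is $(1-o(1))\log T$. By \eqref{eq:sumxi},
\[
\bar\D\ge\big(\sigma^2\tr(\CH_b\Gamma^{-1})-o(1)\big)\log T.
\]
Letting $T\to\infty$ and then $b\to\infty$ completes the proof.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:dich}}\label{app:dich}
A real analytic function on the connected open set $\M_0$ either vanishes identically or vanishes only on a null set. This applies to $\det\Gamma$, to $\tr\CH$, and to polynomials in the entries of the $N^{[k]}$, the $M^{[k]}$ and $K$.

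\subsection{Parts (a) and (b)}
At $\theta^\circ=[\frac12I\ \ 0]$ we have $N^{[k]}=2^{1-k}I$. So $\det N^{[d+2]}\ne0$ almost everywhere.

Suppose that $\det N^{[d+2]}\neq0$ at $\theta$, and that $\Gamma\Delta=0$ for some $\Delta=[\Delta_A\ \Delta_B]\ne0$. We show that $\norm\Delta_\CH>0$. By \eqref{eq:old}, both $N^{[d+1]}$ and $L=A+BK$ are invertible. From $\Delta[I;K]N^{[d+1]}=0$ we get $\Delta_A=-\Delta_BK$, and so $\Delta_B\ne0$.

Following \cite{SF}, differentiate the equations $P=Q+K^\top RK+L^\top PL$ and $RK+B^\top PL=0$ in the direction $\Delta$. Since $L'=BK'$, the first gives $P'=L^\top P'L$, so $P'=0$. The second then gives $K'=-\Psi^{-1}\Delta_B^\top PL$. This is nonzero because $P\succeq Q\succ0$.

Since $\Delta z^\star_s=0$ for all $s$, differentiating \eqref{eq:Lambda} shows that $H(\theta,y^\star_t)\Delta$ equals $K'x^\star_t$ plus a linear function of $w_{t-1},\dots,w_{t-d}$. Its coefficient on $w_{t-d-1}$ is $K'N^{[d+1]}\ne0$. By Lemma~\ref{lem:oracle}, $\norm\Delta_\CH>0$, so $\theta$ is confusable.

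At $\theta^\circ$ the optimal input is zero, so $\Gamma$ is singular and $\theta^\circ$ is confusable. This proves (a). It also shows that $\tr\CH$ is positive at $\theta^\circ$, and hence almost everywhere.

If $\det\Gamma$ is not identically zero, the self-exciting set is open and has full measure, and $\beta_\star>0$ almost everywhere on it. For a closed ball $\K$ in this set, Theorem~\ref{thm:upper}(b) gives the upper bound in (I). Theorem~\ref{thm:lower}(a), applied at the interior points of $\K$, gives the lower bound because $\beta_\star$ is continuous. If $\det\Gamma\equiv0$, then by (a) every ball has a confusable interior point. Theorems~\ref{thm:upper}(a) and~\ref{thm:lower}(b) then give (II).

\subsection{Part (c)}
Suppose that $N^{[d+1]}$ is invertible and that $M^{[1]}-K$ has full row rank. Let $(v_x,v_u)$ annihilate $z^\star_t$ for all $t$. The lags $1$ and $d+1$ give $v_x^\top+v_u^\top M^{[1]}=0$ and $v_x^\top+v_u^\top K=0$. So $v_u=0$ and $v_x=0$, and the system is self-exciting. The first condition holds almost everywhere. It therefore suffices to find one system satisfying the second.

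\emph{Weak actuation.} Take $A$ stable and $B=bB_1$ with $b$ small. At $b=0$, \eqref{eq:ric} gives $P_r=P^\circ_{rr}$, where $P^\circ=\sum_{k\ge0}(A^k)^\top QA^k$. With $X=B_1^\top P^\circ A$, it follows that $K_r=-bR_{rr}^{-1}X_{rr}+O(b^2)$. Put $\Pi_j=I_{\V,r}R_{rr}^{-1}I_{r,\V}$ for $r=r_{0,j}$. As $b\to0$, the $j$th block column of $(M^{[1]}-K)/b$ tends to
\[
(R^{-1}-\Pi_j)XI_{\V,\{j\}} .
\]

\emph{A slow common mode.} Let $\bar n=\min_in_i$ and $U_j=[I_{\bar n};0]\in\R^{n_j\times\bar n}$. Let $S$ be a stochastic $p\times p$ matrix with $S_{ij}>0$ exactly when $D_{ij}\le1$. It is irreducible with positive diagonal, so $(S^k)_{ij}\to\psi_j$ for some $\psi_j>0$. Take $A_{ij}=aS_{ij}U_iU_j^\top$ with $0<a<1$, so that $A$ is stable. Stack the blocks $U_j$ into $U$, and the blocks $\psi_jU_j$ into $Y$. Then $(A/a)^k\to UY^\top$. Consequently, as $a\to1$,
\[
(1-a^2)P^\circ A\to Y\bar QY^\top,\qquad \bar Q=U^\top QU\succ0 .
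\]
Stack the blocks $O_j=R_{jj}^{1/2}[I_{m_j}\ \,0]\in\R^{m_j\times\bar n}$ into $O$. Let $B_1$ be block diagonal with $(B_1)_{jj}^\top=\psi_j^{-1}O_j\bar Q^{-1}U_j^\top$. Then $(1-a^2)X\to OY^\top$. Full row rank is an open condition, so we may choose first $a$ and then $b$, provided that
\begin{equation}\label{eq:rank}
O^\top(R^{-1}-\Pi_j)v=0\ \text{ for all }j\quad\Longrightarrow\quad v=0 .
\end{equation}

\emph{Case (i).} Here $r_{0,j}=\{j\}$. Put $y=O^\top R^{-1}v$. The hypothesis of \eqref{eq:rank} says that $[R_{jj}^{-1/2}v_j;0]=y$ for all $j$. So $v=Oy$ and $v_j^\top R_{jj}^{-1}v_j=\norm y^2$. Also $v^\top R^{-1}v=y^\top O^\top R^{-1}v=\norm y^2$. If $R_{\rm d}$ is the block diagonal part of $R$, these identities give
\[
v^\top R^{-1}v=v^\top(pR_{\rm d})^{-1}v.
\]
For a vector $f$, let $f^{(i)}$ keep its $i$th block and set the others to zero. Then $f^\top(pR_{\rm d}-R)f=\sum_{i<j}\norm{f^{(i)}-f^{(j)}}_R^2$, which is positive for $f\ne0$ because $p\ge2$. So $R^{-1}\succ(pR_{\rm d})^{-1}$, and $v=0$.

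\emph{Case (ii).} Now the hypothesis of \eqref{eq:rank} reads $\sum_i\mathbf 1\{D_{ij}\ge1\}\,O_i^\top R_{ii}^{-1}v_i=0$ for all $j$. The coefficient matrix is nonsingular, so each $O_i^\top R_{ii}^{-1}v_i$ vanishes. Since $O_i$ has full row rank, $v=0$.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:agent}}\label{app:agent}
(a) Every $r\in\U$ lies in one component, and \eqref{eq:ric} involves only the blocks of that component. So $J_\star$ is the sum of the optimal costs of the components. Each component runs Algorithm~\ref{alg} with its own diagonal blocks of $Q$ and $R$. This is admissible because the component is strongly connected.

The trajectories of distinct components are independent. Negating the noise of a component negates its $x$, $u$ and $\zeta$, and leaves every decision of its supervisor unchanged. Its trajectory therefore has mean zero, and the cost terms that couple distinct components have expectation zero. So the expected regret is the sum of those of the components. The same reasoning for fixed models shows that $J$ is a sum over components. Thus $\CH$ and $\Gamma$ are block diagonal, and $\beta_\star$ is additive. The claim now follows from Theorem~\ref{thm:upper}.

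(b) There is a link from some $j$ to some $i$ with $D_{ji}=\infty$. Define $\theta^+$ and $\theta^-$ by setting the first entry of $A_{ij}$ to $1$, the first entry of $B_{ij}$ to $\pm1$, and all other entries to zero. The matrix $A$ is nilpotent, so both systems are stable and lie in $\M_0$. Node $j$ never observes node $i$, and every other state is pure noise. Hence $u_{t,j}$ is the same random variable under both systems.

Changing the sign of $B$ in \eqref{eq:ric} preserves each $P_r$ and $L_r$, and negates each $K_r$. So the optimal inputs satisfy $u^{\star-}_t=-u^{\star+}_t$. Let $r=r_{0,j}$, so that $i\in r^+$. The matrix $B_{r^+r}^\top P_{r^+}A_{r^+r}$ has a single nonzero entry, in the position of the first input and the first state of node $j$. Up to sign, this entry is a diagonal entry of $P_{r^+}\succ0$. By \eqref{eq:ric}, the entry of $K_r$ in that position is nonzero. So $u^{\star+}_{t,j}$ depends on $w_{t-1,j}$, and $\E\norm{u^{\star+}_{t,j}}^2\ge c$ for $t\ge1$. Therefore
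\[
\D_T^++\D_T^-\ge\lambda_{\min}(R)\sum_{t<T}\E\big[\norm{u_{t,j}-u^{\star+}_{t,j}}^2+\norm{u_{t,j}+u^{\star+}_{t,j}}^2\big]\ge c(T-1).
\]
Lemma~\ref{lem:dist} completes the proof.\hfill$\blacksquare$

\end{document}
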